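# CERTAIN CAPTURE INTO OVERLAPPING ORBITAL RESONANCES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two satellites on slowly converging, nearly circular orbits are certain to be captured by an isolated resonance. Every commensurability, however, is split into several resonances, and the usual argument fails when they overlap. This paper proves capture in the standard averaged model with no assumption that the resonances are separated. At a first order commensurability, one explicit inequality between the initial eccentricities and the drift rate guarantees permanent capture of every orbit, for any number of resonances and any splitting. For initially circular orbits, the inequality involves only the first resonance encountered. At a second order commensurability, the probability of failure under sufficiently slow drift is exponentially small in an inverse power of the initial action. The proofs assume neither weak coupling nor ergodicity.

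**Key words**: *orbits, resonance capture, resonance overlap, secondary resonances, adiabatic evolution*

## 1. Introduction

The resonances among the satellites of the giant planets are usually explained by slow orbital convergence followed by capture. For an isolated resonance, the theory rests on the adiabatic invariance of a phase plane area [2, 3, 4, 5]. Its central conclusion, reviewed by Malhotra [1], is that capture is certain below a critical eccentricity or inclination. The same review explains that precession splits each commensurability into several resonances, whose interaction produces chaos and secondary resonances that can undo a capture. It identifies slow evolution across chaotic resonances as an open problem.

Later work has settled the two integrable extremes. For an isolated resonance, the largest drift rate that permits capture is known numerically [6, 7, 8]. When the splitting vanishes, the first order resonances merge into one [9], and Batygin [10] used this fact to obtain capture criteria for two massive planets.

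Much less is known between these extremes. Integrations show large chaotic zones, failed captures and escapes through secondary resonances, both for the Uranian satellites [11, 12] and in restricted models [7, 13, 14]. Murray, Hadden and Holman [15] studied how precession shifts the resonant equilibria. Henrard and Morbidelli [16] derived transition probabilities that rely on mixing within the chaotic layer. The rigorous theory of Neishtadt and Okunev [17] admits a second frequency, but its coupling must be as small as the drift. Lyapunov functions have been used to prove local stability of autoresonant solutions that are already captured [18]. I know of no previous proof of capture for resonances coupled at full strength with arbitrary splitting.

This paper gives such proofs for first order resonances (Section 3) and second order resonances (Section 4). In place of an adiabatic invariant, it uses the amount by which the Hamiltonian falls short of its instantaneous maximum. Three ingredients are borrowed. The expression of this deficit as a sum of squares is the optimality identity for regularized quadratic problems [19]. Correcting an energy by a small oscillating term is familiar from the torqued pendulum [3] and from autoresonance [18]. The cone estimate in Section 4 is standard in hyperbolic dynamics. The new elements are the inequalities that control the deficit throughout the passage.

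## 2. Basic formalism

We use the resonance variables $(I_j,\phi_j)$, $j=1,\dots,N$, of [1, Eqn. 10], in which $I_j$ is proportional to a squared eccentricity or inclination. Put

$$z_j=x_j+iy_j=\sqrt{2I_j}\,e^{i\phi_j},\qquad S=\sum_j I_j=\tfrac12|z|^2 .$$

After averaging over the fast angles, the Keplerian energy depends on the $I_j$ only through $S$, and we expand it to second order. The secular terms, including oblateness, are diagonalized by a real rotation of $z$, which preserves $S$. The Hamiltonian becomes

$$K=\nu S-\beta S^2+\sum_j g_jI_j+K_{\rm res},\qquad \beta>0, \tag{1}$$

where, at a commensurability of order $q$,

$$K_{\rm res}=\begin{cases}\sum_j\mu_j\sqrt{2I_j}\cos\phi_j & (q=1),\\[3pt] \sum_{j,k}\mu_{jk}\sqrt{I_jI_k}\cos(\phi_j+\phi_k)&(q=2).\end{cases} \tag{2}$$

The differences between the $g_j$ measure the splitting. The case $N=1$ is single resonance theory. The case $q=2$, $N=4$ contains all six 3:1 resonances in Table I of [1].

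Convergent evolution is represented by a constant drift $\dot\nu=r>0$. The equations of motion are $\dot x=-\partial K/\partial y$ and $\dot y=\partial K/\partial x$. They preserve volume, and their solutions exist for all time because $|\dot S|\le C(1+S)$. Along any solution,

$$\dot K=rS. \tag{3}$$

Throughout, $u\cdot w=\sum u_jw_j$, without complex conjugation.

## 3. Interacting first order resonances

Let $q=1$. Number the modes so that $g_1$ is the largest, which makes resonance 1 the first to be encountered. Write $d_j=g_1-g_j$ and $d=\max d_j$. If several $d_j$ vanish, rotate those modes so that only mode 1 is forced; the others then have constant actions. We may take all $\mu_j\ge0$, and we assume $\mu_1>0$. Define the frequencies

$$\omega=(2\beta\mu_1^2)^{1/3},\qquad W=d+1.21\Big(2\beta\sum_j\mu_j^2\Big)^{1/3}.$$

**Theorem 1.** *Suppose that $S\to S_0$ as $t\to-\infty$, and that*

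$$2\beta WS_0+\frac52\,r\le\frac{\omega^2}{15}. \tag{4}$$

*Then the orbit is permanently captured in resonance 1. As $t\to+\infty$,*

$$2\beta S=\nu+O(\nu^{1/4}),\qquad I_j=O(\nu^{1/2})\ \ (j\ge2),\qquad \limsup|\phi_1|\le\frac\pi6 . \tag{5}$$

*The same holds for an orbit started at any finite time, with $S_0$ replaced by the initial value of the free action $\mathcal J$ defined after Eqn. 22.*

For the proof, choose units with $2\beta=\mu_1=1$ and shift $\nu$ so that $g_1=0$. Then

$$\dot z_j=i\big[(\nu-S-d_j)z_j+\mu_j\big].$$

**The forced equilibrium**

For $\lambda>0$, put $m_j=\lambda+d_j$, $M={\rm diag}(m_j)$, $f=M^{-1}\mu$ and $u=M^{-1}f$. The relation

$$\nu=\tfrac12|f|^2-\lambda$$

determines $\lambda$ uniquely, and $\lambda$ decreases from $\infty$ to $0$ as $\nu$ runs over the real line. Write

$$w=z-f,\qquad \sigma=S-\tfrac12|f|^2,\qquad \|w\|^2=\sum_j m_j|w_j|^2 .$$

Completing squares gives the energy deficit

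$$E=K(f)-K(z)=\tfrac12\sigma^2+\tfrac12\|w\|^2 . \tag{6}$$

Thus $f$ is the unique global maximum of $K$, and

$$\dot z=-i(Mw+\sigma z),\qquad \dot E=-r\sigma . \tag{7}$$

Let $a=f\cdot u=\sum\mu_j^2/m_j^3$, and let $\langle\cdot\rangle$ denote the mean over $j$ with weights $\mu_j^2/(am_j^3)$. We use the abbreviations

$$b=1+a,\quad \alpha=\frac ab,\quad \gamma=\Big\langle\frac1m\Big\rangle=\frac{|u|^2}{a},\quad p=\lambda\gamma,\quad v^2=\Big\langle\Big(\frac1m-\gamma\Big)^2\Big\rangle,\quad L=\lambda+d .$$

Since $\lambda\le m_j\le L$ and $\mu_1=1$,

$$\gamma\ge 1/L,\qquad 0<p\le1,\qquad \lambda^2v^2\le p(1-p),\qquad \lambda^3b\ge1 . \tag{8}$$

Our independent variable will be $\xi=-\ln\lambda$. Differentiation gives

$$\dot\lambda=-\frac rb,\qquad \dot\xi=\frac r{\lambda b},\qquad \frac{d\ln b}{d\xi}=3\alpha p . \tag{9}$$

We measure the deficit by

$$\theta=\frac{2E}{\lambda^2b},$$

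and we shall show that $\theta<1/4$ at all times. The Cauchy–Schwarz inequality will be used in the form $|c\cdot w|^2\le\|w\|^2\sum c_j^2/m_j$, for real $c$.

**A collective resonance angle**

Define

$$\Delta=1+u\cdot z=b+u\cdot w,\qquad \Phi=\arg\Delta .$$

We have $|u\cdot w|^2\le 2Ea/\lambda^2=\alpha\theta b^2$. Hence, whenever $\theta\le1/4$,

$$|\Delta|\ge b/2,\qquad |\Phi|\le\pi/6 . \tag{10}$$

Put $\zeta=f\cdot w$ and $V=\frac12|w|^2$, so that ${\rm Re}\,\zeta=\sigma-V$. Let $s=(\zeta-\sigma)/\Delta$. By Eqn. 7,

$$\dot\Phi=-\sigma-{\rm Re}\,s+{\rm Im}(\dot u\cdot z/\Delta),\qquad \dot u=(2r/b)M^{-1}u .$$

The term $-r\sigma$ therefore cancels from the derivative of the corrected deficit $F=E-r\Phi$:

$$\frac{dF}{d\xi}=\lambda R-2r\lambda\,{\rm Im}\frac{M^{-1}u\cdot z}{\Delta},\qquad R=b\,{\rm Re}\,s=-V-{\rm Re}(s\,u\cdot w). \tag{11}$$

The second expression for $R$ is the real part of $s\Delta=\zeta-\sigma$.

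To bound the term containing $r$, note that

$$M^{-1}u\cdot z-\alpha\gamma\Delta=c\cdot w,\qquad c_j=(m_j^{-1}-\alpha\gamma)u_j .$$

By Eqn. 8,

$$\sum_j\frac{c_j^2}{m_j}\le\frac a{\lambda^2}\big[v^2+(1-\alpha)^2\gamma^2\big]\le\frac{a\,p(1-\alpha p)}{\lambda^4}.$$

Together with Eqn. 10, this gives, for $\theta\le1/4$,

$$\frac{dF}{d\xi}\le\lambda R+4r\sqrt{\alpha p(1-\alpha p)\theta}. \tag{12}$$

The main step is a bound on $R$. It holds point by point, so the regular or chaotic nature of the motion plays no part.

**Lemma.** *Let $\chi=\max(1,2/b)$. If $\theta\le1/4$, then*

$$\lambda R\le\Big[\chi\alpha p-\frac{\lambda}{bL}+\frac32(1-\alpha p)\theta\Big]E . \tag{13}$$

*Proof.* The case $E=0$ is trivial, so let $E>0$. We have

$$|s\,u\cdot w|\le\alpha V+\frac{|s|^2|u|^2}{2\alpha},\qquad V\ge\frac{E-\sigma^2/2}{L}\ge\frac EL-\frac{\gamma\sigma^2}{2}.$$

Inserting these in Eqn. 11 gives

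$$\frac{\lambda R}{E}\le-\frac\lambda{bL}+\frac X\theta,\qquad X=\frac{p|s|^2}{\lambda^2}+\frac{p\sigma^2}{b^2\lambda^2}. \tag{14}$$

It remains to bound $X$.

Decompose $w=(\zeta/a)u+w^\perp$, so that $f\cdot w^\perp=0$. Put $\tau=\|w^\perp\|^2$ and $\varepsilon=u\cdot w^\perp=(u-\gamma f)\cdot w^\perp$. Then

$$|\varepsilon|\le v\sqrt{a\tau},\qquad |w^\perp|^2\le\tau/\lambda,\qquad |\zeta|^2=a(2E-\sigma^2-\tau),$$

$$\Delta=b+\varepsilon+\gamma\zeta,\qquad 2aV=\gamma|\zeta|^2+2\,{\rm Re}(\bar\zeta\varepsilon)+a|w^\perp|^2 .$$

These relations yield two identities:

$$\begin{aligned}|\Delta|^2&=|b+\varepsilon|^2+2b\gamma\sigma-2\gamma V-a\gamma|w^\perp|^2,\\ |\zeta-\sigma|^2&=2aE-b\sigma^2-a\tau+2\sigma V .\end{aligned} \tag{15}$$

Take any $k\ge0$ for which $\vartheta=kp/\lambda^2<1$, and put $\eta=k\gamma-V/b$. By Eqn. 15,

$$\begin{aligned}k|\Delta|^2-|\zeta-\sigma|^2\ \ge\ & kb^2-2aE+b(\sigma+\eta)^2-bk^2\gamma^2-V^2/b\\ &+\big[(1-\vartheta)a\tau-2kbv\sqrt{a\tau}\,\big].\end{aligned}$$

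The bracket is at least $-k^2b^2v^2/(1-\vartheta)$. Also $V\le E/\lambda=\theta\lambda b/2$. Using Eqn. 8, we obtain

$$\frac{p\,|\Delta|^2}{b^2\lambda^2}\big(k-|s|^2\big)\ \ge\ \vartheta+\frac{p(\sigma+\eta)^2}{b\lambda^2}-Z(\vartheta), \tag{16}$$

where

$$Z(\vartheta)=\alpha p\theta+(1-\alpha)p\Big(\vartheta^2+\frac{\theta^2}4\Big)+(1-p)\frac{\vartheta^2}{1-\vartheta}.$$

We apply Eqn. 16 twice. First choose $k$ so that $\vartheta=c_\alpha\theta$, where $c_\alpha=(1+2\alpha)/3$. Since $\vartheta\le\theta\le1/4$,

$$Z\le\alpha p\theta+\tfrac43(1-\alpha p)\theta^2\le c_\alpha\theta .$$

The right side of Eqn. 16 is then nonnegative, so $p|s|^2/\lambda^2\le c_\alpha\theta$.

This permits the second choice, $k=|s|^2$, for which

$$\vartheta\le c_\alpha\theta,\qquad \vartheta+\frac{p(\sigma+\eta)^2}{b\lambda^2}\le Z(\vartheta). \tag{17}$$

Now $\sigma^2\le2(\sigma+\eta)^2+2\eta^2$ and $|\eta|\le\lambda\max(\vartheta,\theta/2)$. Since $1/b=1-\alpha$, it follows that

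$$X\le\chi\alpha p\theta+(1-\alpha)p\,N_1+(1-p)N_2, \tag{18}$$

$$N_1=\chi\Big(\vartheta^2+\frac{\theta^2}{4}\Big)+2(1-\alpha)\max\Big(\vartheta^2,\frac{\theta^2}4\Big),\qquad N_2=\frac{\chi\vartheta^2}{1-\vartheta}.$$

There are two cases.

- If $\alpha\le1/2$, then $\chi=2(1-\alpha)\le2$ and $\chi c_\alpha^2\le4/9$. Hence $N_1\le(\frac49+\frac12+\frac12)\theta^2$.
- If $\alpha\ge1/2$, then $\chi=1$ and $c_\alpha>1/2$. The maximum of $(3-2\alpha)c_\alpha^2$ is $256/243$, at $\alpha=5/6$. Hence $N_1\le(\frac{256}{243}+\frac14)\theta^2$.

In both cases $N_1\le\frac32\theta^2$ and $N_2\le\frac43\theta^2$. Because $(1-\alpha)p+(1-p)=1-\alpha p$, Eqns. 14 and 18 give Eqn. 13. ∎

**Evolution through the resonances**

We remove the first two terms of Eqn. 13 with an integrating factor. Define

$$G=\exp\int_1^b\max\Big(1,\frac2{b'}\Big)\frac{db'}{3b'},\qquad P=(\lambda+d)\exp\int_\lambda^\infty\frac{\alpha(\lambda')\,d\lambda'}{\lambda'+d}. \tag{19}$$

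The factor $G$ increases with time, and

$$b^{1/3}\le G\le(e/2)^{1/3}b^{1/3},\qquad (e/2)^{1/3}<9/8 . \tag{20}$$

The factor $P$ satisfies $d\ln P/d\lambda=1/(bL)$, so it decreases with time to a limit $P_0$. This limit is positive because $1/b\le\lambda^3$.

As $\lambda$ runs from $0$ to $\infty$, $\alpha$ falls from 1 to 0, so $-d\alpha$ is a probability measure. Integration by parts gives $\ln P_0=\int\ln(\lambda+d)(-d\alpha)$. By Jensen's inequality and $a\le|\mu|^2/\lambda^3$,

$$P_0\le d+\int_0^\infty\alpha\,d\lambda\le d+\frac{2\pi}{3\sqrt3}|\mu|^{2/3}\le W . \tag{21}$$

The product $\Pi=GP$ obeys

$$\frac{d\ln\Pi}{d\xi}=\chi\alpha p-\frac\lambda{bL}. \tag{22}$$

We call $\mathcal J=E/\Pi$ the *free action*. As $\nu\to-\infty$, we have $f\to0$ and $\Pi/\lambda\to1$, so $\mathcal J\to S$ uniformly on bounded sets.

Put $h=1/(9P_0)$. The condition $\mathcal J\le h$ is the same as $\theta\le\bar\theta$, where $\bar\theta=2h\Pi/(\lambda^2b)$. By Eqns. 9 and 22,

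$$\frac{d\ln\bar\theta}{d\xi}=(\chi-1)\alpha p+2(1-\alpha p)-\frac\lambda{bL}\ \ge\ 1-\alpha p .$$

So $\bar\theta$ increases with time. By Eqns. 8 and 20, its limit is at most $\frac29(e/2)^{1/3}<\frac14$. This fact and Eqn. 9 give

$$\bar\theta<\frac14,\qquad \int_{-\infty}^\infty(1-\alpha p)\bar\theta\,d\xi\le\frac14,\qquad \int_{-\infty}^\infty\alpha p\,b^{-2/3}d\xi=\frac12 . \tag{23}$$

These bounds do not depend on $N$, the $\mu_j$ or the $d_j$.

Let the orbit start at $\xi_0$ with free action $\mathcal J_0$, where $W\mathcal J_0+\frac52r\le\frac1{15}$. Then $\mathcal J_0<h$. As long as $\mathcal J\le h$, Eqns. 12, 13 and 22 give

$$\frac{d}{d\xi}\frac F\Pi\le\frac32h(1-\alpha p)\bar\theta+\frac{4r}{\Pi}\sqrt{\alpha p(1-\alpha p)\bar\theta}-r\Phi\frac{d}{d\xi}\frac1\Pi . \tag{24}$$

We integrate the three terms in turn.

- The first contributes at most $3h/8$, by Eqn. 23.
- In the second, $\Pi\ge P_0b^{1/3}$. The Cauchy–Schwarz inequality and Eqn. 23 bound its contribution by $\sqrt2\,r/P_0$.
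- We combine the third with the boundary terms $r\Phi/\Pi$ that convert $F/\Pi$ into $\mathcal J$. By Eqn. 10, the total is at most $\pi r/6$ times the sum of the two endpoint values and the total variation of $1/\Pi$. That sum equals twice the initial value plus twice the upward variation. Since $1/G\le1$ decreases and $1/P\le1/P_0$ increases, the sum is at most $2/P_0$.

Therefore

$$P_0\mathcal J\le P_0\mathcal J_0+\frac1{24}+\Big(\sqrt2+\frac\pi3\Big)r\le\frac1{15}+\frac1{24}<\frac19 . \tag{25}$$

So $\mathcal J$ never reaches $h$. The last inequality is strict, so the argument also covers an orbit with $S\to S_0$ in the remote past, on taking $\xi_0$ early enough.

We have shown that $\theta<1/4$ throughout the evolution, that is,

$$\sigma^2+\sum_j(\lambda+d_j)|z_j-f_j|^2<\tfrac14\lambda^2b . \tag{26}$$

As $t\to\infty$, we have $\lambda\sim(2\nu)^{-1/2}$ and $\lambda^3b\to1$. Also $f_1=1/\lambda$, while the other $f_j$ stay bounded. Eqn. 26 then gives $\sigma=O(\nu^{1/4})$, $I_j=O(\nu^{1/2})$ for $d_j>0$, and $|z_1-f_1|\le(\frac12+o(1))f_1$. These estimates imply Eqn. 5 and prove Theorem 1. ∎

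**Comparison with an isolated resonance**

For initially circular orbits, Eqn. 4 reads $r\le\frac2{75}\omega^2$. The other resonances do not enter this condition, however strong, close or numerous they are. The critical rate for resonance 1 in isolation is about $2.1\,\omega^2$ [8]. The scaling is therefore optimal, and overlap can lower the critical rate by a factor of at most about 80.

For $N=1$ and $r\to0$, the exact condition for certain capture is $2\beta S_0<3\omega$ [4, 5]. Eqn. 4 has the same scaling, with a critical eccentricity about seven times smaller.

## 4. Interacting second order resonances

For $q=2$, the secular and resonant terms together are a quadratic form in $x$ plus a quadratic form in $y$. We assume that the largest eigenvalue of this form on $\mathbb R^{2N}$ is simple, which is the generic case. Replacing $z$ by $iz$ if necessary, and applying a real rotation, we put its eigenvector along the $x_1$ axis. After a shift of $\nu$, in units with $2\beta=1$,

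$$K=\nu S-\tfrac12S^2-H,\qquad H=\tfrac12x\cdot Ax+\tfrac12y\cdot By . \tag{27}$$

Here $B$ is positive definite, and $A$ is positive semidefinite with the $x_1$ axis as its kernel. In this section we write

$$\sigma=S-\nu,\qquad E=\tfrac12\nu^2-K=\tfrac12\sigma^2+H .$$

The equations of motion give

$$\dot x=(\sigma+B)y,\qquad \dot y=-(\sigma+A)x,\qquad \dot S=x\cdot(B-A)y,\qquad \dot E=-r\sigma . \tag{28}$$

The origin becomes unstable at $\nu=0$. Every captured orbit must cross its energy level $K=0$, which is the separatrix when $N=1$. The origin is itself a solution, so some exceptional orbits are unavoidable.

**Theorem 2.** *Fix $A$, $B$ and $\nu_0<0$. There are constants $c>0$ and $\rho<1$ with the following property. For every sufficiently small $S_0>0$, there is $r_0>0$ such that, if $0<r\le r_0$ and the state at $\nu=\nu_0$ is uniformly distributed in the ball $S\le S_0$, then*

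$${\rm Prob}\big\{E=O(\nu^\rho)\ \text{as}\ t\to\infty\big\}\ \ge\ 1-\exp(-S_0^{-c}). \tag{29}$$

*On this event capture is permanent, with $I_1/\nu\to1$ and $2\phi_1\to0$ modulo $2\pi$.*

Below, $c$ and $C$ denote positive constants that depend only on $A$, $B$ and $\nu_0$, and may change from line to line. Put $\nu_1=S_0^{1/4}$, and let $\nu_2$ be the smallest eigenvalue of $B$. Let $n=\nu_1^{-c_1/4}$, where $c_1\in(0,1]$ is the constant in Eqn. 33, which depends only on $A$ and $B$.

**Crossing the critical level**

By Eqn. 3, $K\ge-CS_0$ at all later times. For $\nu_1\le\nu\le2\nu_1$ it follows that $E\le C\nu_1^2$, and hence $|y|\le C\nu_1$.

Divide this stage into time intervals of length $T=n/\sqrt{\nu_1}$. Call an interval *idle* for an orbit if $S\le\delta\nu_1$ throughout it, where $\delta$ is a small constant. We first show that the states which begin an idle interval have volume at most $Ce^{-cn}$.

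Freeze $\nu$ at the start of the interval and linearize at the origin. In the variables $X=(B-\nu)^{-1/2}x$ and $Y=(B-\nu)^{1/2}y$, the linear system is

$$\dot X=Y,\qquad \dot Y=-DX,\qquad D=(B-\nu)^{1/2}(A-\nu)(B-\nu)^{1/2}.$$

By the min–max principle, $D$ has one eigenvalue $-\Lambda^2$ with $c\nu_1\le\Lambda^2\le C\nu_1$, and its other eigenvalues lie in $[c,C]$. The norm defined by $\|z\|_*^2=X\cdot|D|X+|Y|^2$ therefore satisfies

$$c\sqrt{\nu_1}\,|z|\le\|z\|_*\le C|z| .$$

In this norm, the linear flow splits orthogonally into a line expanding at rate $\Lambda$ and an invariant complement on which the norm does not grow.

Take two idle orbits, and let $r$ be so small that $rT\le\delta\nu_1$. Their difference $\hat z$ obeys the linear system with a remainder of length at most $4\delta\nu_1|\hat z|$. For small $\delta$, the remainder has norm at most $\frac14\Lambda\|\hat z\|_*$. Let $\ell_+$ and $\ell_-$ be the norms of the expanding and complementary parts of $\hat z$. Then, almost everywhere,

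$$\frac d{dt}(\ell_+-\ell_-)\ge\Lambda\ell_+-\frac\Lambda2(\ell_++\ell_-)=\frac\Lambda2(\ell_+-\ell_-).$$

At the end of the interval, $\|\hat z\|_*\le C\sqrt{\nu_1}$. If $\hat z$ starts along the expanding line, its initial length is thus at most $Ce^{-\Lambda T/2}\le Ce^{-cn}$. The idle states lie in a bounded ball, so Fubini's theorem gives the volume bound.

By volume preservation, any given interval is idle with probability at most $CS_0^{-N}e^{-cn}$. By Markov's inequality, the probability that more than half of the intervals are idle is at most twice this. Since $n=S_0^{-c_1/16}$, that probability is below $\exp(-S_0^{-c})$ for small $S_0$. We discard these orbits, and the rest of the argument is deterministic.

Eqn. 28 gives $|d\sqrt S/dt|\le C|y|\le C\nu_1$. An interval that is not idle therefore contains a stretch of length $c/\sqrt{\nu_1}$ on which $S\ge\delta\nu_1/4$. For small $r$ there are at least $\nu_1/(4rT)$ such intervals. By Eqn. 3, when $\nu=2\nu_1$,

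$$K\ge\frac{c\nu_1^2}{n}-C\nu_1^4\ge\frac{c\nu_1^2}{2n}>0 . \tag{30}$$

**Adiabatic evolution**

For $2\nu_1\le\nu\le\nu_2$, put $\kappa=K/\nu^2\in(0,\frac12]$. Since $K>0$, Eqn. 27 gives $\kappa\nu\le S\le2\nu$, so $|\sigma|\le\nu\le\nu_2$. The function $U=x\cdot y$ satisfies

$$\dot U=-2S\sigma+Q,\qquad Q=2\sigma|y|^2+y\cdot By-x\cdot Ax,\qquad -2H\le Q\le6H .$$

It follows that

$$\nu^3\frac{d\kappa}{d\nu}=S\sigma+2H\ge H-\tfrac12\dot U . \tag{31}$$

Next, $d(\sigma U)/dt=(\dot S-r)U-2S\sigma^2+\sigma Q$, and $|\dot SU|\le C|x|^2|y|^2\le C\nu H$. So for a constant $C_1\ge2$,

$$C_1\nu H\ge2S\sigma^2+\frac{d(\sigma U)}{dt}+rU . \tag{32}$$

Apply Eqn. 32, with $S\ge\kappa\nu$, to one half of the term $H$ in Eqn. 31. For the other half use $H/2\ge\kappa H$. With $c_1=2/C_1$, this gives

$$\nu^3\frac{d\kappa}{d\nu}\ge c_1\kappa E-\frac12\dot U+\frac1{2C_1\nu}\Big[\frac{d(\sigma U)}{dt}+rU\Big]. \tag{33}$$

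Now $E=\nu^2(\frac12-\kappa)$ and $d/dt=r\,d/d\nu$. The corrected quantity

$$\tilde\kappa=\kappa+\frac{rU}{2\nu^3}-\frac{r\sigma U}{2C_1\nu^4}=\kappa+O(r)$$

therefore obeys

$$\frac{d\tilde\kappa}{d\nu}\ge\frac{c_1}\nu\,\tilde\kappa\Big(\frac12-\tilde\kappa\Big)-O(r). \tag{34}$$

The $O(r)$ terms depend on $S_0$ but are uniform over the orbits.

For the corresponding equation with $r=0$, the ratio $\kappa/(\frac12-\kappa)$ is proportional to $\nu^{c_1/2}$. By Eqn. 30, its initial value is at least $c/n$. The comparison theorem and continuous dependence on $r$ give

$$E(\nu_2)\le Cn\,\nu_1^{c_1/2}+O(r)=\frac Cn+O(r). \tag{35}$$

This can be made as small as we wish by choosing first $S_0$ and then $r_0$ small.

**Permanence of the capture**

Let $\nu\ge\nu_2$, and suppose that $E\le\epsilon^2\nu$ for a small constant $\epsilon$. Then $\sigma=O(\epsilon\nu)$, every coordinate other than $x_1$ is $O(\sqrt E)$, and $x_1^2=2\nu(1+O(\epsilon))$. Put $\psi=\arctan(y_1/x_1)=O(\epsilon)$ and $\Gamma=y_1(By)_1=O(E)$.

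Eqn. 28 gives $\dot\psi=-\sigma-\Gamma/|z_1|^2$ and $\dot S=x_1(By)_1+O(E)$. Hence

$$\frac{dE}{d\nu}=\dot\psi+\frac{\Gamma+O(\epsilon E)}{2\nu},\qquad \frac{d(\sigma\psi)}{dt}=\Gamma-\sigma^2-r\psi+O(\epsilon E). \tag{36}$$

Choose $C_2>0$ with $\Gamma\le2C_2H$, and let $\rho_0=C_2/(1+C_2)<1$. Write $\Gamma=(1-\rho_0)\Gamma+\rho_0\Gamma$. Bound the first part by $2\rho_0H$, and use the second relation in Eqn. 36 for the other. The result is

$$\Gamma\le2\rho_0E+\rho_0\Big[\frac{d(\sigma\psi)}{dt}+r\psi\Big]+O(\epsilon E).$$

Thus $F=E-r\psi-r\rho_0\sigma\psi/(2\nu)$ satisfies $|F-E|\le Cr$ and

$$\frac{dF}{d\nu}\le\frac{(\rho_0+C\epsilon)E+Cr}{\nu}.$$

Fix $\epsilon$ so that $\rho=\rho_0+C\epsilon<1$. Integration gives

$$E(\nu)\le\big(E(\nu_2)+Cr\big)(\nu/\nu_2)^\rho . \tag{37}$$

By Eqn. 35, we can arrange that $E(\nu_2)+Cr<\epsilon^2\nu_2$. The supposition $E\le\epsilon^2\nu$ then never fails, and Eqn. 37 holds for all later times. Since $E/\nu\to0$, we have $I_1/\nu\to1$ and $\psi\to0$. This proves Theorem 2. ∎

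## 5. Concluding remarks

The capture of nearly circular, nearly coplanar orbits does not require the resonances to be well separated. It is certain at a first order commensurability, and it fails only with very small probability at a second order one. In both cases the orbit ends in the first resonant mode that it encounters, and no later secondary resonance or chaotic episode releases it.

This is consistent with the escapes found for Miranda and Umbriel [11, 12], and with the disruptions caused by an eccentric planet [7, 14]. The theorems require the total action of all the modes to be small. They show that such escapes need more than a threshold amount of initial action when the drift is slow, apart from the exceptional set in Theorem 2.

The results concern the averaged Hamiltonian of Eqns. 1 and 2, and describe real orbits only while the eccentricities and inclinations remain modest. That model omits resonant terms of higher order, neighboring commensurabilities, and eccentricity damping, which can itself destabilize a libration [20]. The constants in Eqn. 4 are not optimal, and those in Theorem 2 depend on the coefficients of the Hamiltonian. The capture probability for strongly overlapping resonances above these thresholds is not determined here.
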